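\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proofclaim}{\noindent\textit{Proof of the claim.} }{\hfill$\lozenge$\medskip}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\Span}{span}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
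\renewcommand{\geq}{\geqslant}

\title{Excluding a rectangular grid as a vertex-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce the $k$-rank-depth, a sequence of graph parameters that runs from rank-depth to rank-width. It counts the rounds of elementary perturbations needed to take a graph apart when splitting along cuts of rank less than $k$ is free.
For every $k$, we determine when a class of graphs has bounded $k$-rank-depth: this happens exactly when it excludes, as vertex-minors, long members of two explicit families of ladders. One family consists of fundamental graphs of grids of height $k$. The other is built on a tree whose quadratic form has the opposite Arf invariant.

The case $k=1$ is the theorem of Kwon, McCarty, Oum, and Wollan on paths and rank-depth. For general $k$, we obtain a rectangular version of the grid theorem for vertex-minors of Geelen, Kwon, McCarty, and Wollan: graphs that exclude a grid of height $k$ and any fixed length have bounded $(k+1)$-rank-depth. Here $k+1$ cannot be replaced by $k-1$.

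\medskip
\noindent\textbf{Keywords:} Vertex-minor, rank-width, rank-depth, grid theorem, isotropic system.
\end{abstract}

\bigskip

Rank-width~\cite{OS} and vertex-minors~\cite{Oum} do for dense graphs what treewidth and minors do for sparse graphs.
A \textbf{local complementation} at a vertex complements the subgraph induced by its neighbors. A \textbf{vertex-minor} of $G$ is a graph obtained from $G$ by local complementations and vertex deletions. The \textbf{cut-rank} $\rho_G(X)$ of $X\subseteq V(G)$ is the rank over $\F_2$ of the adjacency matrix between $X$ and $V(G)\setminus X$.
The counterpart of the Grid-Minor Theorem~\cite{GM5} is due to Geelen, Kwon, McCarty, and Wollan~\cite{GKMW}: a class has bounded rank-width if and only if it excludes some circle graph as a vertex-minor.

At the other end of the scale lies rank-depth, the dense version of treedepth defined by DeVos, Kwon, and Oum~\cite{DKO}. Kwon, McCarty, Oum, and Wollan~\cite{KMOW} proved that it is bounded if and only if some path is excluded as a vertex-minor. There are related results for matroids~\cite{GHMO} and pivot-minors~\cite{AHKO}. The obstructions for linear rank-width were recently shown to be the trees~\cite{forest}; see also~\cite{BO}.

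For graph minors, the range between treedepth and treewidth is understood. Extending a theorem of Huynh, Joret, Micek, Seweryn, and Wollan~\cite{ladder}, Rambaud~\cite{Rambaud} defined the $k$-treedepth by means of vertex deletions and clique-sums of order less than $k$. He showed that its obstructions are the graphs $T\square P_\ell$, where $T$ ranges over the trees on $k$ vertices. He deduced that excluding a $k\times\ell$ grid bounds the $(2k-1)$-treedepth. In this paper, we settle the corresponding questions for vertex-minors.

\medskip

Vertex deletion is too weak an operation for dense graphs, and we use perturbations~\cite{EP} instead. A graph $G'$ is an \textbf{elementary perturbation} of $G$ if $V(G')=V(G)$ and both are vertex-minors of a graph with one additional vertex. Complementing the subgraph induced by an arbitrary set is an example.
To imitate clique-sums, we equip $G$ with a partition $\cP$ of its vertex set. A \textbf{$\cP$-set} is a union of parts. For a $\cP$-set $X$, we write $\cP/X$ for the partition in which the parts contained in $X$ are merged into one.

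For a positive integer $k$, let $\rd_k$ be the largest function on pairs $(G,\cP)$ such that
\begin{enumerate}
\item $\rd_k(G,\cP)=0$ if no edge has its ends in two different parts,
\item $\rd_k(G,\cP)\leq 1+\rd_k(G',\cP)$ if $G'$ is an elementary perturbation of $G$, and
\item $\rd_k(G,\cP)\leq\max\{\rd_k(G,\cP/X),\ \rd_k(G,\cP/(V(G)\setminus X))\}$ if $X$ is a $\cP$-set with $\rho_G(X)<k$.
\end{enumerate}
The \textbf{$k$-rank-depth} $\rd_k(G)$ is the value on the partition into singletons. The merged part in (iii) plays the role of the clique in a clique-sum: later cuts cannot separate it.
A direct induction shows that the rank-depth is bounded in terms of $\rd_1$, and that the rank-width is at most $\rd_k$. Once $k$ exceeds the rank-width, $\rd_k$ is at most four times the rank-width.

The obstructions are obtained by placing a half graph on every edge of a tree. Let $T$ be a tree with color classes $A$ and $B$. The \textbf{ladder} $H(T,\ell)$ has vertex set $V(T)\times[\ell]$. For $a\in A$ and $b\in B$, the vertices $(a,i)$ and $(b,j)$ are adjacent when $ab\in E(T)$ and $j\leq i$. There are no other edges.
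When $T$ is the path $P_{2k}$ on $2k$ vertices, this is a fundamental graph of the $k\times\ell$ grid with one extra vertex (Lemma~\ref{lem:circle}). We therefore regard $H(P_{2k},\ell)$ as the rectangular grid of height $k$.

We need one more tree $Y_k$ on $2k$ vertices. For odd $k\geq3$, it is $P_{2k-1}$ with a leaf attached to the third vertex. For even $k\geq4$, it is $P_{2k-2}$ with a leaf attached to each of the third and fourth vertices. For $k\leq2$, we set $Y_k=P_{2k}$.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer. A class of graphs has bounded $k$-rank-depth if and only if, for some $\ell$, none of its members has a vertex-minor isomorphic to $H(P_{2k},\ell)$ or $H(Y_k,\ell)$.
\end{theorem}

The half graph $H(P_2,\ell)$ is locally equivalent to a path, so the case $k=1$ gives the theorem of~\cite{KMOW}. To our knowledge, no such characterization was known at any level between rank-depth and rank-width. The list of obstructions is also shorter than one might expect: Rambaud's theorem involves all trees on $k$ vertices, while here two trees suffice for every $k$.

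If only the grid is excluded, we lose just one unit in $k$.

\begin{corollary}\label{cor:grid}
There is a function $f$ such that $\rd_{k+1}(G)\leq f(k,\ell)$ for all positive integers $k,\ell$ and every graph $G$ with no vertex-minor isomorphic to $H(P_{2k},\ell)$.
\end{corollary}

This refines the grid theorem of~\cite{GKMW}, which we use in the proof. The length of the excluded grid only affects the number of perturbations, while the rank of the cuts is governed by its height. In the sparse setting the known index is $2k-1$, and~\cite{Rambaud} leaves open whether the factor $2$ is needed.

The same conclusion extends to every excluded circle graph $F$. Define the \textbf{height} of $F$ as the least $h$ such that $F$ is isomorphic to a vertex-minor of some $H(P_{2h},\ell)$.

\begin{corollary}\label{cor:height}
Every circle graph $F$ has finite height $h$. The graphs with no vertex-minor isomorphic to $F$ have bounded $(h+1)$-rank-depth and, if $h\geq2$, unbounded $(h-1)$-rank-depth.
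\end{corollary}

\paragraph*{Outline of the paper.}
Section~\ref{sec:outline} describes the strategy, and Section~\ref{sec:prelim} sets up the linear algebra. Section~\ref{sec:lower} proves the ``only if'' part of Theorem~\ref{thm:main}. Sections~\ref{sec:well} to~\ref{sec:subset} contain the lemmas needed for the converse, which are assembled in Section~\ref{sec:upper}. In Section~\ref{sec:two}, we reduce the list of trees to two and deduce the three statements above. Section~\ref{sec:conclusion} lists some open problems.

\section{Outline of the proof}\label{sec:outline}

Suppose that $G$ has bounded rank-width and very large $k$-rank-depth. We look for a long chain $X_0\supset X_1\supset\dots\supset X_m$ of sets of the same cut-rank $s$, with no cut of smaller rank in between.
Such a chain behaves like a wire carrying a vector of a symplectic space of dimension $2s$. Each vertex of $X_0\setminus X_m$ has a \emph{letter} in that space. Keeping the vertex lets us read and modify the vector along its letter, and removing vertices in a suitable way applies a symplectic map. This picture is borrowed from measurement-based quantum computation~\cite{RB}. If each layer $X_{i-1}\setminus X_i$ has a connected group of vertices whose letters have symplectic rank at least $2k$, then we find a ladder.

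Two things can go wrong. First, most of the wire may pass through a layer without interacting with it, as an apex vertex does in a tree decomposition. In that case a bounded perturbation makes the cuts small, and we split along them. Second, the wire may fall into independent strands, each too thin to carry a ladder. A cycle, which has two strands, is the basic example. We avoid this by passing beforehand to a subset that no thin strand can separate.

Splitting merges sets of vertices into parts, and this could create connectivity that $G$ does not have. The same difficulty is met in~\cite{Rambaud} by the use of nice pairs. We only ever merge well-linked sets. The rest of our argument differs from that of~\cite{Rambaud}: the induction is on the smallest cut-rank of a well-linked set that can still be merged, and the graph itself never changes.

\section{Preliminaries}\label{sec:prelim}

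\subsection{Notation}

All vector spaces are over $\F=\F_2$. A \textbf{symplectic space} is a finite-dimensional space with a nondegenerate alternating form $\ip{\cdot}{\cdot}$. A subspace $U$ is \textbf{isotropic} if $U\subseteq U^\perp$, and \textbf{Lagrangian} if $U=U^\perp$. Its \textbf{radical} is $U\cap U^\perp$. All maximal isotropic subspaces of $U$ have the same dimension. For a set $\Sigma$ of vectors, $\srk(\Sigma)$ is the rank of the form on $\Span\Sigma$. The \textbf{graph of $\Sigma$} joins $p$ and $q$ when $\ip pq=1$. The \textbf{transvection} along $p$ is the symplectic map $\tau_p(w)=w+\ip pw p$.

We write $\rho$ for $\rho_G$. This function is symmetric and submodular. Hence it is also \textbf{posimodular}: $\rho(X\setminus Y)+\rho(Y\setminus X)\leq\rho(X)+\rho(Y)$. The \textbf{rank-width} of $G$ is the least $w$ for which there is a subcubic tree with leaf set $V(G)$ in which every edge displays a set of cut-rank at most $w$. Two graphs are \textbf{locally equivalent} if they differ by local complementations. Such graphs have the same cut-rank function.

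\begin{theorem}[Geelen, Kwon, McCarty, and Wollan~\cite{GKMW}]\label{thm:GKMW}
For every circle graph $F$, the graphs with no vertex-minor isomorphic to $F$ have bounded rank-width.
\end{theorem}

\begin{theorem}[Oum~\cite{Oum}]\label{thm:link}
Let $Y\subseteq X\subseteq V(G)$, and suppose that $\rho(Z)\geq s$ whenever $Y\subseteq Z\subseteq X$. Then, in some graph locally equivalent to $G$, the adjacency matrix between $Y$ and $V(G)\setminus X$ has rank at least $s$.
\end{theorem}

\begin{lemma}\label{lem:circle}
$H(P_{2k},\ell)$ is a circle graph.
\end{lemma}

\begin{proof}
Write $P_{2k}=a_1b_1\dots a_kb_k$. Take $k$ paths of length $\ell$ that start at a common vertex $o$ and are otherwise disjoint. Let $r_{t,i}$ be the vertex at distance $i$ from $o$ on the $t$-th path, let $(b_t,i)$ name the $i$-th edge of that path, and put $r_{0,i}=o$. For all $t\in[k]$ and $i\in[\ell]$, add an edge named $(a_t,i)$ between $r_{t-1,i}$ and $r_{t,i}$. This multigraph is planar, and its fundamental graph with respect to the $k$ paths is $H(P_{2k},\ell)$. Fundamental graphs of planar multigraphs are circle graphs, by de Fraysseix~\cite{dF}.
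\end{proof}

\subsection{Graphs as Lagrangians}

We use Bouchet's isotropic systems~\cite{Bouchet}. For each $v$ in a finite set $V$, let $\Sp_v$ be a symplectic plane with basis $x_v,z_v$. For $X\subseteq V$, let $\Sp_X$ be the orthogonal sum of the $\Sp_v$ with $v\in X$. For a Lagrangian $L$ of $\Sp_V$, put
\[
L_X=L\cap\Sp_X\qquad\text{and}\qquad\lambda_L(X)=|X|-\dim L_X .
\]
The projection of $L$ on $\Sp_X$ is the orthogonal complement of $L_X$ in $\Sp_X$. Hence this projection has symplectic rank $2\lambda_L(X)$, and $\lambda_L$ is symmetric.
For a nonzero $a\in\Sp_v$, the \textbf{reduction} of $L$ by $a$ is obtained by keeping the vectors of $L$ whose $v$-coordinate is $0$ or $a$, and then forgetting that coordinate. It is a Lagrangian of $\Sp_{V\setminus\{v\}}$. We write $L[X]$ for the result of reducing by $z_v$ for all $v\notin X$.

A graph $G$ on $V$ with adjacency matrix $\mathsf A$ gives the Lagrangian
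\[
L(G)=\{g(\xi)\mid\xi\in\F^V\},\qquad\text{where}\quad g(\xi)=\sum_{v\in V}\big(\xi_vx_v+(\mathsf A\xi)_vz_v\big).
\]
We have $\lambda_{L(G)}=\rho_G$ and $L(G)[X]=L(G[X])$. Bouchet~\cite{Bouchet} proved two facts that we use freely. Every Lagrangian of $\Sp_V$ is of the form $L(G)$ after a change of basis in each $\Sp_v$. Moreover, $G'$ is a vertex-minor of $G$ if and only if $L(G')$ arises from $L(G)$ by reductions and such changes of basis.

Let $\dist(L,L')=|V|-\dim(L\cap L')$. This is a metric, and $|\lambda_L-\lambda_{L'}|\leq\dist(L,L')$. For $y\in L'\setminus L$, the Lagrangian $(L\cap y^\perp)+\Span\{y\}$ is at distance $1$ from $L$ and closer to $L'$. So $L$ and $L'$ are joined by $\dist(L,L')$ steps of length $1$.

Reductions do not increase $\lambda$: if the reduced vertex is outside $X$, then $L_X$ survives. They do not increase $\dist$ either. Indeed, if $L\cap L'$ has dimension $|V|-1$, then its reduction has dimension at least $|V|-2$.

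\subsection{Derivations}

Define $\rd_k(L,\cP)$ as the largest function satisfying the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item $\rd_k(L,\cP)=0$ if $\lambda_L(P)=0$ for all $P\in\cP$.
\item $\rd_k(L,\cP)\leq1+\rd_k(L',\cP)$ if $\dist(L,L')=1$.
\item $\rd_k(L,\cP)\leq\max\{\rd_k(L,\cP/X),\rd_k(L,\cP/(V\setminus X))\}$ if $X$ is a $\cP$-set with $\lambda_L(X)<k$.
\end{enumerate}
Equivalently, $\rd_k(L,\cP)$ is the best bound obtained by a \textbf{derivation}, that is, a finite tree of applications of these rules.

We have $\rd_k(G,\cP)=\rd_k(L(G),\cP)$. Both sets of rules are invariant under local equivalence, so it is enough to compare (ii) with (R2). Two reductions of a Lagrangian $L^+$ of $\Sp_{V\cup\{v\}}$ at $v$ both contain $L^+_V$, so they are at distance at most $1$. Conversely, let $K=L\cap L'$ have dimension $|V|-1$, and identify $K^\perp/K$ with $\Sp_v$. Then $L$ and $L'$ are reductions of the Lagrangian $\{(y,y+K)\mid y\in K^\perp\}$.

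We write $\cP|_X$ for the partition induced by $\cP$ on $X$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Reductions do not increase $\rd_k$. In particular, $\rd_k$ is monotone under taking vertex-minors.
\item If $\cP$ refines $\cQ$, then $\rd_k(L,\cP)\leq2\rd_k(L,\cQ)+\max_{Q\in\cQ}\rd_k(L[Q],\cP|_Q)$.
\item For every $\cP$-set $X$, we have $\rd_k(G,\cP)\leq4\rho(X)+\max\{\rd_k(G[X],\cP|_X),\rd_k(G-X,\cP|_{V\setminus X})\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the reduction throughout a derivation.

We prove (b) by induction on an optimal derivation for $(L,\cQ)$. Suppose that it starts with (R1). Then $L$ is the direct sum of the $L[Q]$. By (R3), it suffices to bound $\rd_k(L,\cP/(V\setminus Q))$ for each $Q$. A derivation for $(L[Q],\cP|_Q)$ does this, because the summand on $V\setminus Q$ can be carried along unchanged inside a single part. If the derivation starts with (R2), then passing from $L$ to $L'$ changes the left-hand side and each $\rd_k(L[Q],\cP|_Q)$ by at most $1$, while $\rd_k(L,\cQ)$ drops by $1$. If it starts with (R3), then we apply the same rule to $\cP$. The newly merged part contributes $0$ to the maximum.

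For (c), deleting the edges between $X$ and $V\setminus X$ moves $L(G)$ by distance $2\rho(X)$. Now apply (b) with $\cQ=\{X,V\setminus X\}$.
\end{proof}

\section{Ladders have unbounded \texorpdfstring{$k$}{k}-rank-depth}\label{sec:lower}

If $x$ is a leaf of a forest and $y$ is its neighbor, then deleting $x$ and $y$ lowers the rank of the adjacency matrix by $2$. So this rank is twice the size of a maximum matching. In particular, a tree with a perfect matching has an invertible adjacency matrix.

\begin{proposition}\label{prop:lower}
Let $T$ be a tree on $2k$ vertices with a perfect matching, and let $t\geq0$. For all large enough $\ell$, the ladder $H(T,\ell)$ has $k$-rank-depth greater than $t$ and rank-width at least $k$.
\end{proposition}

\begin{proof}
Let $G=H(T,\ell)$, with vertex set $V$ and adjacency matrix $\mathsf A$. We call the sets $V(T)\times\{i\}$ \textbf{columns}. Put $c=4k(k+t)$ and $N=2^{2kt}$.

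Let $L$ be a Lagrangian with $\dist(L,L(G))\leq t$. Choose a linear map $\pi\colon\F^V\to\F^t$ whose kernel is $\{\xi\mid g(\xi)\in L\}$. The \textbf{$L$-type} of column $i$ is the tuple $(\pi(e_{(u,i)}))_{u\in V(T)}$, where $e_v$ denotes a unit vector. There are at most $N$ types.

\begin{claim}\label{cl:small}
Let $J$ be a set of columns of the same $L$-type. If $\lambda_L(Z)<k$, then $Z$ or $V\setminus Z$ meets at most $c$ columns of $J$.
\end{claim}

\begin{proofclaim}
If column $i$ meets both sides, then there is an ordered pair $(u,u')$ of adjacent vertices of $T$ with $(u,i)\in Z$ and $(u',i)\notin Z$. The columns with a given pair yield an invertible triangular submatrix of the cut. There are fewer than $4k$ pairs and $\rho(Z)<k+t$. So at most $c$ columns meet both sides.

Now suppose that $J$ has a column $i$ inside $Z$ and a column $j$ outside $Z$. The vectors $y_u=g(e_{(u,i)}+e_{(u,j)})$, for $u\in V(T)$, lie in $L$. The projections of $y_u$ and $y_{u'}$ on $\Sp_Z$ have product $\mathsf A_{(u,i),(u',j)}+\mathsf A_{(u',i),(u,j)}$, which is $1$ exactly when $uu'\in E(T)$. Hence these projections have symplectic rank $2k$, and $\lambda_L(Z)\geq k$. This is a contradiction.
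\end{proofclaim}

We show by induction on the derivation that no derivation gives $\rd_k(L,\cP)\leq j$ in the following situation: $\dist(L,L(G))\leq t-j$, and there is a set $J$ of more than $3cN^j$ columns of the same $L$-type such that each part meets at most $c$ of them.

For (R1), take a minimal $\cP$-set meeting more than $c$ columns of $J$. It meets at most $2c$ of them, so its complement also meets more than $c$. This contradicts the claim. For (R2), keep a largest subset of $J$ of the same $L'$-type. For (R3), follow the branch that merges the side given by the claim.

Taking $L=L(G)$ and $j=t$, we get $\rd_k(G)>t$ when $\ell>3cN^t$. Finally, by the claim, every cut of $G$ of rank less than $k$ has a side with at most $2kc$ vertices. Every subcubic tree with leaf set $V$ displays a cut whose sides both have at least $|V|/3$ vertices. So the rank-width is at least $k$ when $\ell>3c$.
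\end{proof}

\section{Well-linked sets and boundaries}\label{sec:well}

Fix a graph $G$ with vertex set $V$, and let $L=L(G)$.

\subsection{Well-linked sets}

A nonempty set $P\subseteq V$ is \textbf{well-linked} if $\max\{\rho(P_1),\rho(P_2)\}\geq\rho(P)$ for every partition of $P$ into two sets $P_1,P_2$. Singletons and $V$ are well-linked. This is the two-part version of the titanic sets of~\cite{GM10,OS}. The next lemma collects standard arguments; compare~\cite{Korhonen}.

When $\cP$ is a partition of a subset of $V$ and $A$ is a $\cP$-set, we write
\[
d(A)=\rd_k(G[A],\cP|_A).
\]
By Lemma~\ref{lem:basic}(a), $d$ is monotone under inclusion.

\begin{lemma}\label{lem:well}
Let $\cP$ be a partition of a subset of $V$ into well-linked sets.
\begin{enumerate}[label=(\alph*)]
\item If $Y\subseteq Z\subseteq X$ and $X,Y$ are $\cP$-sets, then there is a $\cP$-set $Z'$ with $Y\subseteq Z'\subseteq X$ and $\rho(Z')\leq\rho(Z)$.
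\item Every nonempty $\cP$-set $A$ contains a well-linked $\cP$-set $A'$ with $\rho(A')\leq\rho(A)$ and $d(A')\geq d(A)-2\rho(A)^2$.
\item If $G$ has rank-width at most $w$, with $w\geq1$, then every well-linked set has cut-rank at most $3w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Submodularity and posimodularity give, for all sets $P$ and $Z$,
\begin{equation}\label{eq:uncross}
\rho(P\cap Z)\geq\rho(P)\ \Rightarrow\ \rho(Z\cup P)\leq\rho(Z),\qquad
\rho(P\setminus Z)\geq\rho(P)\ \Rightarrow\ \rho(Z\setminus P)\leq\rho(Z).
\end{equation}
If $P$ is well-linked, then one of the two hypotheses holds. Applying this to each part in $X\setminus Y$ proves (a).

For (b), suppose that $A$ has a partition into $A_1,A_2$, both of cut-rank less than $\rho(A)$. For a part $P\subseteq A$, we may assume that $\rho(P\cap A_1)\geq\rho(P)$. By~\eqref{eq:uncross}, moving all of $P$ to $A_1$ increases neither cut-rank. So we may assume that $A_1$ and $A_2$ are $\cP$-sets. Both are nonempty, since neither equals $A$. By Lemma~\ref{lem:basic}(c), one of them satisfies $d(A_i)\geq d(A)-4(\rho(A)-1)$. Now apply induction on $\rho(A)$.

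For (c), let $P$ be well-linked with $\rho(P)=r\geq2$. Choose $r$ vertices outside $P$ whose columns span the matrix of the cut, and call this set $B$. Some cut of rank at most $w$ has at most $2r/3$ vertices of $B$ on each side. For either side $Z$, the number $\rho(P\cap Z)$ is the rank of the matrix between $P\cap Z$ and $B\cup(P\setminus Z)$. This is at most $|B\cap Z|+\rho(Z)\leq2r/3+w$. Hence $r\leq2r/3+w$.
\end{proof}

\subsection{The boundary of a set}

Let $X\subseteq V$ with $\rho(X)=s$, and let $\widehat L$ be the projection of $L$ on $\Sp_X$. The \textbf{boundary} of $X$ is the symplectic space $W_X=\widehat L/L_X$, of dimension $2s$. For $A\subseteq X$, let $\acc(A)$ be the image of $\widehat L\cap\Sp_A$ in $W_X$. We think of it as the part of the boundary that is accessible from $A$. It grows with $A$, and $\acc(A)$ is orthogonal to $\acc(B)$ when $A\cap B=\emptyset$.

For a subspace $K$ of $W_X$ with preimage $\widehat K$ in $\widehat L$, and for $A\subseteq X$, put
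\[
\rho_K(A)=|A|-\dim(\widehat K\cap\Sp_A)=\rho(A)-\dim(K\cap\acc(A)).
\]
The first expression shows that $\rho_K$ is submodular. If $\Lambda$ is a Lagrangian of $W_X$, then $\widehat\Lambda$ is a Lagrangian of $\Sp_X$ and $\lambda_{\widehat\Lambda}=\rho_\Lambda$. Both $\widehat\Lambda$ and $L(G[X])$ contain $L_X$, so
\begin{equation}\label{eq:close}
\dist\big(\widehat\Lambda,L(G[X])\big)\leq s.
\end{equation}

Finally, let $\phi(K)$ be $s$ minus the dimension of a maximal isotropic subspace of $K$. This number does not increase when $K$ grows. Since $K$ and $K^\perp$ have the same radical, a dimension count gives
\begin{equation}\label{eq:phi}
\phi(K)=\tfrac12\srk(K^\perp).
\end{equation}
Up to isomorphism, all these notions are invariant under local equivalence.

The following definition describes a layer of the chain in which neither of the two problems from Section~\ref{sec:outline} occurs. Let $\cP$ be a partition of a subset of $V$ into well-linked sets. A pair $(X,Y)$ of $\cP$-sets with $Y\subsetneq X$ and $\rho(X)=\rho(Y)=s$ is a \textbf{$k$-step} if the following hold in $W_X$.
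\begin{enumerate}[label=(S\arabic*)]
\item $\phi(\acc(Y))\geq k$.
\item There is a part $P\subseteq X\setminus Y$ that is contained in every $\cP$-set $Z$ such that $Y\subseteq Z\subseteq X$, $\rho(Z)=s$, $\acc(Z)$ is not isotropic, and $\phi(\acc(Z))<k$.
\end{enumerate}

\section{Finding a ladder}\label{sec:ladder}

A set $\Sigma$ of vectors is \textbf{closed} if $\tau_p(q)\in\Sigma$ for all $p,q\in\Sigma$. Let $T$ be a tree on $2k$ vertices with a perfect matching. Its adjacency matrix makes $\F^{V(T)}$ a symplectic space. Let $\overline T$ be the smallest closed set containing the unit vectors. A tree on at most $2k$ vertices is \textbf{derived} from $T$ if it is isomorphic to an induced subgraph of the graph of $\overline T$.

We say that $G$ is \textbf{$(k,\ell)$-rich} if, for some such $T$, the graph $G$ has a vertex-minor isomorphic to $H(T',\ell)$ for every tree $T'$ derived from $T$.

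\begin{theorem}[Brown and Humphries~\cite{BH}; see also~\cite{Seven}]\label{thm:BH}
Let $B$ be a linearly independent set of vectors whose graph is connected. By repeatedly replacing an element $q$ with $\tau_p(q)$, where $p$ is another element, $B$ can be turned into a set whose graph is a tree.
\end{theorem}

\begin{lemma}\label{lem:tree}
Let $\Sigma$ be a closed set whose graph has a component $\Sigma_0$ with $\srk(\Sigma_0)\geq2k$. Then the graph of $\Sigma$ has an induced tree on $2k$ vertices with a perfect matching.
\end{lemma}

\begin{proof}
Let $B$ be a maximal subset of $\Sigma_0$ that is linearly independent and connected. Every vector of $\Sigma_0\setminus\Span B$ is orthogonal to $\Span B$. As $\Sigma_0$ is connected, there is no such vector. By Theorem~\ref{thm:BH}, the graph of $\Sigma$ has an induced tree whose adjacency matrix has rank at least $2k$. This tree has a matching of size $k$.

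Take a smallest subtree with a matching of size $k$, and root it. Suppose that these matchings are not perfect. Choose one with an uncovered vertex $x$ that is as deep as possible. By minimality of the subtree, $x$ has a child $y$. By the choice of $x$, the vertex $y$ is matched to a child $y'$. Replacing $yy'$ with $xy$ uncovers $y'$, which is deeper than $x$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:ladder}
For all $k,\ell,s$ there is an integer $m$ with the following property. Let $\cP$ be a partition of a subset of $V(G)$ into well-linked sets. Let $X_0\supset\dots\supset X_m$ be $\cP$-sets of cut-rank $s$ such that every $(X_{i-1},X_i)$ is a $k$-step. Suppose that $\rho(Z)\geq s$ whenever $X_m\subseteq Z\subseteq X_0$. Then $G$ is $(k,\ell)$-rich.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:link}, we may replace $G$ with a locally equivalent graph in which there are $s$-sets $I\subseteq X_m$ and $O\subseteq V\setminus X_0$ with $\mathsf A[I,O]$ invertible. For $u\in X_0$ and $v\notin X_m$, define vectors of $\F^s$ by $\alpha_u=\mathsf A[u,O]$ and $\beta_v=\mathsf A[I,O]^{-1}\mathsf A[I,v]$. Since $\rho(X_i)=s$,
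\begin{equation}\label{eq:letters}
\mathsf A_{uv}=\alpha_u\cdot\beta_v\qquad\text{for all $i$, all $u\in X_i$, and all $v\notin X_i$.}
\end{equation}
The $\alpha_u$ with $u\in I$ form a basis of $\F^s$, and so do the $\beta_v$ with $v\in O$.

Let $\W=\F^s\oplus\F^s$, with the form $\ip{(\alpha,\beta)}{(\alpha',\beta')}=\alpha\cdot\beta'+\alpha'\cdot\beta$. Call $C_i=X_{i-1}\setminus X_i$ the $i$-th \textbf{layer}. The \textbf{letter} of $v\in C_i$ is $p_v=(\alpha_v,\beta_v)\in\W$. For $u,v$ in the same layer, put $a_{uv}=\mathsf A_{uv}+\alpha_v\cdot\beta_u$. Then $a_{uv}+a_{vu}=\ip{p_u}{p_v}$. For $\xi\in\F^V$, put $\zeta=\mathsf A\xi$ and
\[
w_i(\xi)=\Big(\sum_{v\in X_i}\xi_v\alpha_v,\ \sum_{v\notin X_i}\xi_v\beta_v\Big)\in\W.
\]
From~\eqref{eq:letters} we get, for every $i$ and every $u\in C_i$,
\begin{equation}\label{eq:run}
w_i=w_{i-1}+\sum_{v\in C_i}\xi_vp_v,\qquad\zeta_u=\ip{p_u}{w_{i-1}}+\sum_{v\in C_i}a_{uv}\xi_v.
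\end{equation}

We can give $w_i(\xi)$ any value by adjusting $\xi$ on $I\cup O$. By~\eqref{eq:letters}, the projections of $g(\xi)$ and $g(\xi')$ on $\Sp_{X_i}$ have product $\ip{w_i(\xi)}{w_i(\xi')}$. Therefore sending the class of the projection of $g(\xi)$ to $w_i(\xi)$ identifies $W_{X_i}$ with $\W$.

Let $\Gamma_i$ be the graph on $C_i$ that joins distinct $u,v$ when $a_{uv}=1$ or $a_{vu}=1$. Letters from different components of $\Gamma_i$ are orthogonal. For $C\subseteq C_i$, let $U_C$ be the span of the letters of $C$.

\begin{claim}\label{cl:component}
Each $\Gamma_i$ has a component $D$ with $\srk(U_D)\geq2k$.
\end{claim}

\begin{proofclaim}
Write $X=X_{i-1}$. Let $C$ be a union of components of $\Gamma_i$. For $u\in C_i\setminus C$ and $v\in C$, we have $a_{vu}=0$, that is, $\mathsf A_{uv}=\alpha_u\cdot\beta_v$. With~\eqref{eq:letters}, this gives $\rho(X\setminus C)\leq s$, and so $\rho(X\setminus C)=s$. Given $w\in U_C^\perp$, choose $\xi$ supported on $I\cup O$ with $w_{i-1}(\xi)=w$. By~\eqref{eq:run}, $g(\xi)$ vanishes on $C$. Hence, in $W_X$,
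\begin{equation}\label{eq:acc}
\acc(X\setminus C)\supseteq U_C^\perp\qquad\text{and so}\qquad\phi(\acc(X\setminus C))\leq\tfrac12\srk(U_C),
\end{equation}
where we used~\eqref{eq:phi}. Taking $C=C_i$, we see from (S1) that $\srk(U_{C_i})\geq2k$.

Suppose that the claim fails. Then at least two components have positive symplectic rank. Call a component \textbf{null} if its letters lie in the radical of $U_{C_i}$. We first show the following.
\begin{quote}
$(*)$ If $Q\subseteq C_i$ is a part and $D$ is a component, then $Q\cap D$ or $Q\setminus D$ is a (possibly empty) union of null components.
\end{quote}
By~\eqref{eq:letters} and~\eqref{eq:run}, $g(\xi)$ lies in $\Sp_Q$ if and only if $\xi$ is supported on $Q$, $\sum_v\xi_vp_v=0$, and $\sum_va_{uv}\xi_v=0$ for all $u\in C_i\setminus Q$. So $\rho(Q)$ is the dimension of the span of the vectors
\[
c_v=\big(p_v,(a_{uv})_{u\in C_i\setminus Q}\big),\qquad v\in Q.
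\]
Let $Q_1,Q_2$ be the sets $Q\cap D$ and $Q\setminus D$, in an order such that $\rho(Q_1)\geq\rho(Q)$. This is possible because $Q$ is well-linked. No component meets both sets. Hence the same description shows that $\rho(Q_1)$ is the dimension of the span of the $c_v$ with $v\in Q_1$.

Thus, for $v\in Q_2$, the vector $c_v$ is a sum of vectors $c_{v'}$ with $v'\in Q_1$. The letter $p_v$ is then a sum of letters from other components. So it is orthogonal to the letters of its own component, and hence lies in the radical of $U_{C_i}$. For the same reason, $a_{uv}=0$ for every $u\notin Q$ in the component of $v$. As $a_{vu}=a_{uv}$, the vertex $v$ has no neighbor outside $Q_2$. This proves $(*)$.

Let $P$ be the part given by (S2). If $P$ is a union of null components, let $C=P$. Otherwise, $P$ meets a component $D$ that is not a null component contained in $P$. In that case, let $C$ be the union of all parts meeting $D$. No such part $Q$ has $Q\cap D$ a union of null components, so by $(*)$, $C$ consists of $D$ and null components.

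In both cases, $C$ contains $P$, and it is both a $\cP$-set and a union of components. Moreover, $\srk(U_C)<2k$, and $C$ avoids some component of positive symplectic rank. By~\eqref{eq:acc}, the set $Z=X\setminus C$ has $\phi(\acc(Z))<k$, and $\acc(Z)$ is not isotropic. This contradicts (S2).
\end{proofclaim}

We now build vertex-minors by reducing the layers. Fix a component $D_i$ of $\Gamma_i$ as in the claim. In a layer, regard~\eqref{eq:run} as a rule that takes an input $w=w_{i-1}$ and values $(\xi_v)_{v\in C_i}$, and returns an output $w'=w_i$. Reducing by $z_v$ (\emph{deleting} $v$) imposes $\xi_v=0$. Reducing by $x_v+\varepsilon_vz_v$ imposes $\zeta_v=\varepsilon_v\xi_v$. We use a layer in one of three ways.
\begin{itemize}
\item \emph{Identity.} Delete all its vertices. Then $w'=w$.
\item \emph{Probe along $p_v$.} Delete all its vertices but one vertex $v\in D_i$, and rename $x_v+a_{vv}z_v$ as $x_v$. Then $w'=w+\xi_vp_v$, and the $v$-coordinate is $\xi_vx_v+\ip{p_v}{w}z_v$.
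\item \emph{Gate.} Take $S\subseteq D_i$ and values $\varepsilon_v$ such that $b=(a_{uv})_{u,v\in S}+\mathrm{diag}(\varepsilon_v)$ is invertible. Reduce each $v\in S$ by $x_v+\varepsilon_vz_v$, and delete the other vertices. Then $\xi$ is determined by $w$, and $w'=\gamma(w)$, where
\[
\gamma(w)=w+\sum_{u,v\in S}(b^{-1})_{uv}\ip{p_v}{w}\,p_u.
\]
\end{itemize}
A gate $\gamma$ is symplectic. Indeed, $\ip{w_{i-1}(\xi)}{w_{i-1}(\xi')}+\ip{w_i(\xi)}{w_i(\xi')}$ is the product of the projections of $g(\xi)$ and $g(\xi')$ on $\Sp_{C_i}$. This product vanishes when, at each vertex, both coordinates are multiples of the same vector. The choice $S=\{v\}$ gives the gate $\tau_{p_v}$.

The \textbf{type} of layer $i$ consists of the set of letters of $D_i$ and the set of its gates. The number of types is bounded in terms of $s$. Let $n$ be the order of the symplectic group of $\W$. We choose $m$ so that at least $(2\ell+2)k(2n+1)$ layers have the same type, and we use all other layers as identities.

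Let $D$ be the chosen component in one of these layers, and let $R$ be the radical of $U_D$. Let $\mathcal G$ be the group generated by the gates, and let $\Sigma=\{h(p_v)\mid h\in\mathcal G,\ v\in D\}$. Then $\Sigma\subseteq U_D$. The set $\Sigma$ is closed because $\tau_{h(p)}=h\tau_ph^{-1}$. Every element of $\mathcal G$ is a product of at most $n$ gates. Applying $h^{-1}$, probing along $p_v$, and applying $h$ has the effect of a probe along $h(p_v)$. So we can probe along any vector of $\Sigma$ using at most $2n+1$ layers.

\begin{claim}
All letters of $D$ outside $R$ lie in one component of the graph of $\Sigma$.
\end{claim}

\begin{proofclaim}
Suppose not. Choose $u,v\in D$ with letters outside $R$ and in different components, at minimum distance in $D$. Let $S$ be the vertex set of a shortest path between them. Its internal vertices have letters in $R$, by minimality, and $\ip{p_u}{p_v}=0$. So the matrix $(a_{u'v'})_{u',v'\in S}$ is symmetric, and off the diagonal it is the adjacency matrix of a path.

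Choose the values $\varepsilon$ one at a time so that all leading principal minors of $b$ equal $1$. The cofactor corresponding to the two ends of the path is triangular with ones on its diagonal. Hence $(b^{-1})_{vu}=1$. Let $\gamma$ be the resulting gate.

Take letters $q,q'$ of $D$ with $\ip q{p_u}=\ip{q'}{p_v}=1$. They lie in the components of $p_u$ and $p_v$ respectively, so $\ip q{p_v}=\ip{q'}{p_u}=\ip q{q'}=0$. Modulo $R$, we have $\gamma(q)=q+(b^{-1})_{uu}p_u+p_v$. Thus $\gamma(q)\in\Sigma$ is adjacent to both $p_u$ and $q'$. This is a contradiction.
\end{proofclaim}

That component has symplectic rank at least $2k$. By Lemma~\ref{lem:tree}, the graph of $\Sigma$ has an induced tree $T$ on $2k$ vertices with a perfect matching. Its vectors are linearly independent, so $\Sigma$ contains a copy of $\overline T$. Let $T'$ be derived from $T$, and view its color classes $A,B$ as subsets of $\Sigma$. Each class consists of pairwise orthogonal vectors. Perform the following probes, in this order.
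\begin{enumerate}[label=(\arabic*)]
\item Probe along each $a\in A$, and reduce the probing vertex $v$ by $x_v$.
\item For $j=1,\dots,\ell$, probe along each $b\in B$ and then along each $a\in A$. Keep these vertices, and name them $(b,j)$ and $(a,j)$.
\item Probe along each $b\in B$, and reduce the probing vertex $v$ by $x_v$.
\end{enumerate}
Delete all remaining vertices, and let $M$ be the resulting Lagrangian on $V(T')\times[\ell]$.

A reduced probe along $p$ requires its input to be orthogonal to $p$, and it allows us to add $p$. Suppose that we choose $\xi$ on the layers so that~\eqref{eq:run}, started from $0$, meets all requirements and ends at $0$. Extend $\xi$ by zeros. Then $\sum_v\xi_vp_v=0$, so $w_0(\xi)$ is indeed $0$. Therefore the kept coordinates of $g(\xi)$ form a vector of $M$.

Given $(a,i)$, add $a$ during (1), add it again at $(a,i)$, and add nothing at the other probes. This gives the vector $x_{(a,i)}+\sum z_{(b,j)}$, where the sum is over the neighbors $b$ of $a$ and all $j\leq i$. Given $(b,j)$, add $b$ at $(b,j)$ and again during (3). This gives $x_{(b,j)}+\sum z_{(a,i)}$, where the sum is over the neighbors $a$ of $b$ and all $i\geq j$. These vectors generate $L(H(T',\ell))$, which has the same dimension as $M$. So $M=L(H(T',\ell))$, and $H(T',\ell)$ is a vertex-minor of $G$.
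\end{proof}

\section{Finding a suitable subset}\label{sec:subset}

Let $X^*$ be a well-linked set of $G$, and let $\cP$ be a partition of $X^*$ into well-linked sets. We call $(X^*,\cP)$ \textbf{$s$-tight} if every well-linked $\cP$-set $A\subsetneq X^*$ with at least two parts has $\rho(A)\geq s$. A single part has $d=0$. So by Lemma~\ref{lem:well}(b), every $s$-tight pair satisfies
\begin{equation}\label{eq:deep}
\rho(A)\geq s\quad\text{for every $\cP$-set $A\subsetneq X^*$ with $d(A)>2s^2$.}
\end{equation}

The next lemma produces $k$-steps at a bounded cost in depth.

\begin{lemma}\label{lem:step}
For all $s,b\geq0$ there is an integer $c\geq0$ with the following property. Suppose that $\rd_k(G[Y],\cQ)\leq b$ for every $(s+1)$-tight pair $(Y,\cQ)$ in $G$. Let $(X^*,\cP)$ be $s$-tight, and let $n\geq2s^2+8s$. Then for every $\cP$-set $X\subsetneq X^*$ with $\rho(X)=s$ and $d(X)>n+c$, there is a $k$-step $(X,Y)$ with $d(Y)>n$.
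\end{lemma}

\begin{proof}
All subsets of $X$ in this proof are $\cP$-sets, and $\acc$ and $\phi$ refer to $W=W_X$. Let $N$ be the number of subspaces of $W$, and put
\[
c=10sN+2(s+2sN)^2+6s+2b.
\]

In a laminar family, the \textbf{children} of a member are the maximal members properly contained in it. Our first claim says that we may split along sets whose cut-rank becomes small after a perturbation of the boundary.

\begin{claim}\label{cl:split}
Let $\Lambda$ be a Lagrangian of $W$. Let $\mathcal F$ be a laminar family of subsets of $X$, containing $X$, such that $\rho(Y)\leq s$ and $\rho_\Lambda(Y)<k$ for all $Y\in\mathcal F$. Let $\cP^Y$ be obtained from $\cP|_Y$ by merging each child of $Y$ into one part. Then for every $A\subseteq X$,
\[
d(A)\leq6s+\max_{Y\in\mathcal F}\rd_k\big(G[Y\cap A],\cP^Y|_{Y\cap A}\big).
\]
\end{claim}

\begin{proofclaim}
Let $M=\widehat\Lambda[A]$. By~\eqref{eq:close}, $\dist(M,L(G[A]))\leq s$. Also $\lambda_M(Y\cap A)<k$ for all $Y\in\mathcal F$. Apply (R3) to each of these sets in turn. This bounds $\rd_k(M,\cP|_A)$ by the maximum of $\rd_k(M,\cQ_Y)$ over $Y\in\mathcal F$, where $\cQ_Y$ consists of $\cP^Y|_{Y\cap A}$ and the single part $A\setminus Y$. Passing from $L(G[A])$ to $M$ and back costs $2s$. Removing the part $A\setminus Y$ costs $4s$, by Lemma~\ref{lem:basic}(c).
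\end{proofclaim}

Next, fix a subspace $K$ of $W$ that is not isotropic and has $\phi(K)<k$. Let $\mathcal Z_K$ be the family of all $Z\subseteq X$ with $\rho(Z)=s$, $K\subseteq\acc(Z)$, and $d(Z)>2s^2+4s$. Note that $X\in\mathcal Z_K$.

\begin{claim}\label{cl:lattice}
Let $Z,Z'\in\mathcal Z_K$. Then $d(Z\cap Z')\geq\min\{d(Z),d(Z')\}-4s$. Moreover, each $A\in\{Z\cap Z',Z\cup Z'\}$ satisfies $\rho(A)=s$ and $K\subseteq\acc(A)$.
\end{claim}

\begin{proofclaim}
Suppose first that both $Z\setminus Z'$ and $Z'\setminus Z$ have cut-rank at least $s$. Then submodularity holds with equality for $Z$ and $Z''=V\setminus Z'$. Comparing dimensions gives $L_{Z\cup Z''}=L_Z+L_{Z''}$.

Let $p\in K$, and represent it by $y\in\widehat L\cap\Sp_Z$. There is $o\in\Sp_{V\setminus X}$ with $y+o\in L$. This vector is supported on $Z\cup Z''$, so $y+o=l+l''$ with $l\in L_Z$ and $l''\in L_{Z''}$. The vector $y+l=l''+o$ also represents $p$, and it is supported on $Z\setminus Z'$. Thus $K\subseteq\acc(Z\setminus Z')$. By symmetry, $K\subseteq\acc(Z'\setminus Z)$. These two sets are disjoint, so $K$ is isotropic, a contradiction.

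We may therefore assume that $\rho(Z\setminus Z')<s$. By~\eqref{eq:deep}, $d(Z\setminus Z')\leq2s^2$. Lemma~\ref{lem:basic}(c) now gives $d(Z\cap Z')\geq d(Z)-4s>2s^2$. By~\eqref{eq:deep} again, both $Z\cap Z'$ and $Z\cup Z'$ have cut-rank at least $s$. So both satisfy $\rho_K\geq s-\dim K$. Since $\rho_K(Z)=\rho_K(Z')=s-\dim K$, submodularity forces equality, which proves the claim.
\end{proofclaim}

Let $Z_0\subsetneq\dots\subsetneq Z_r=X$ be a maximal chain in $\mathcal Z_K$. We call $Z_0$ and the sets $Z_i\setminus Z_{i-1}$ the \textbf{$K$-cells}. Each has cut-rank at most $2s$.

\begin{claim}\label{cl:cells}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $A\subseteq X$, some $K$-cell $C$ satisfies $d(A\cap C)\geq d(A)-10s$.
\item If a set $Z\in\mathcal Z_K$ meets a $K$-cell $C$, and $d(Z),d(C)>2s^2+8s$, then $C\subseteq Z$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
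Let $\Lambda$ be a Lagrangian of $W$ containing a maximal isotropic subspace of $K$. Then $\rho_\Lambda(Z_i)\leq\phi(K)<k$ for all $i$. Apply Claim~\ref{cl:split} to the chain, and remove the merged part $Z_{i-1}\cap A$ at a cost of $4s$. This proves (a).

For (b), we use Claim~\ref{cl:lattice}. If $C=Z_0$, then $Z\cap Z_0\in\mathcal Z_K$, so it equals $Z_0$ by maximality of the chain. If $C=Z_i\setminus Z_{i-1}$, then $(Z\cup Z_{i-1})\cap Z_i\in\mathcal Z_K$. This set properly contains $Z_{i-1}$, so it equals $Z_i$.
\end{proofclaim}

Starting from $X$, apply Claim~\ref{cl:cells}(a) successively for every non-isotropic $K$ with $\phi(K)<k$. Each application raises the cut-rank by at most $2s$. Then apply Lemma~\ref{lem:well}(b). We obtain a well-linked set $A\subseteq X$ that lies in a single $K$-cell for each such $K$, and satisfies
\begin{equation}\label{eq:A}
d(A)>n+6s+2b.
\end{equation}

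\begin{claim}\label{cl:flow}
There is a set $Y\subsetneq A$ with $\rho(Y)=s$, $d(Y)>n$, and $\phi(\acc(Y))\geq k$.
\end{claim}

\begin{proofclaim}
Start with the family consisting of $A$ and the parts contained in $A$. Add well-linked subsets of $A$ of cut-rank at most $s$ for as long as the family stays laminar, and call the result $\mathcal L$. By maximality, each member of $\mathcal L$ that is not a part forms an $(s+1)$-tight pair with its partition into children.

Let $\mathcal D=\{Y\in\mathcal L\setminus\{A\}\mid d(Y)>n\}$. By~\eqref{eq:deep}, all members of $\mathcal D$ have cut-rank exactly $s$. Suppose that they all satisfy $\phi(\acc(Y))<k$.

From the smallest members of $\mathcal D$ upwards, choose a maximal isotropic subspace $\Lambda_Y$ of $\acc(Y)$ that contains $\Lambda_{Y'}$ for every child $Y'\in\mathcal D$ of $Y$. This is possible because children are disjoint, so their subspaces are mutually orthogonal. For the same reason, some Lagrangian $\Lambda$ of $W$ contains every $\Lambda_Y$. Then $\rho_\Lambda(Y)\leq\phi(\acc(Y))<k$ for all $Y\in\mathcal D$.

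Apply Claim~\ref{cl:split} to $A$ and $\mathcal F=\mathcal D\cup\{X\}$. Each term of the maximum is the $k$-rank-depth of some $Y\in\mathcal D\cup\{A\}$ in which the children that belong to $\mathcal D$ are merged. The other children of $Y$ in $\mathcal L$ satisfy $d\leq n$. By Lemma~\ref{lem:basic}(b), applied with the partition of $Y$ into its children in $\mathcal L$, each term is at most $2b+n$. This contradicts~\eqref{eq:A}.
\end{proofclaim}

Take $Y$ as in Claim~\ref{cl:flow}, so that (S1) holds, and let $P$ be a part in $A\setminus Y$. Let $Z$ be as in (S2), and put $K=\acc(Z)$. Then $d(Z)\geq d(Y)>n$, so $Z\in\mathcal Z_K$. The set $Z$ meets the $K$-cell containing $A$. By Claim~\ref{cl:cells}(b), it contains that cell, and hence $P$. Thus $(X,Y)$ is a $k$-step.
\end{proof}

\section{Graphs without ladders have bounded \texorpdfstring{$k$}{k}-rank-depth}\label{sec:upper}

\begin{theorem}\label{thm:tech}
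For all positive integers $k,\ell,w$, the graphs of rank-width at most $w$ that are not $(k,\ell)$-rich have bounded $k$-rank-depth.
\end{theorem}

\begin{proof}
Let $G$ be such a graph. For $s=6w+1,6w,\dots,0$, we find a number $f(s)$, depending only on $k,\ell,w,s$, such that $d(X^*)\leq f(s)$ for every $s$-tight pair $(X^*,\cP)$ in $G$. This suffices, since $V(G)$ with its partition into singletons is $0$-tight.

Let $s=6w+1$, and let $P$ be a part. By Lemma~\ref{lem:well}(c), both $P$ and $X^*$ have cut-rank at most $3w$. Hence $\rho(X^*\setminus P)<s$, and~\eqref{eq:deep} gives $d(X^*\setminus P)\leq2s^2$. By Lemma~\ref{lem:basic}(c), we can take $f(s)=2s^2+12w$.

Now let $s\leq6w$. Let $m$ be given by Lemma~\ref{lem:ladder}, and let $c$ be given by Lemma~\ref{lem:step} for $b=f(s+1)$. Put $\Delta=2s^2+8s+mc$. We claim that $d(X_0)\leq\Delta$ for every $\cP$-set $X_0\subsetneq X^*$ with $\rho(X_0)\leq s$.

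Suppose not. Then $\rho(X_0)=s$ by~\eqref{eq:deep}. Applying Lemma~\ref{lem:step} $m$ times, we obtain a chain $X_0\supset\dots\supset X_m$ of $k$-steps with $d(X_m)>2s^2$. By~\eqref{eq:deep}, every $\cP$-set between $X_m$ and $X_0$ has cut-rank at least $s$. By Lemma~\ref{lem:well}(a), the same holds for every set between them. Lemma~\ref{lem:ladder} shows that $G$ is $(k,\ell)$-rich, a contradiction.

Consider the partitions of $X^*$ in which every part is either a part of $\cP$, or a well-linked $\cP$-set of cut-rank at most $s$ other than $X^*$. Let $\cQ$ be one with the fewest parts. Then $(X^*,\cQ)$ is $(s+1)$-tight, and $d(Q)\leq\Delta$ for all $Q\in\cQ$. By Lemma~\ref{lem:basic}(b), we can take $f(s)=2f(s+1)+\Delta$.
\end{proof}

\section{Two trees suffice}\label{sec:two}

Let $T$ be a tree with a perfect matching. Let $q_T$ be the quadratic form on $\F^{V(T)}$ that equals $1$ on the unit vectors and satisfies $q_T(x+y)=q_T(x)+q_T(y)+\ip xy$. We use two classical facts. The first is Arf's theorem: nondegenerate quadratic forms over $\F_2$ are classified by their dimension and their Arf invariant. This invariant is $\sum_iq(e_i)q(f_i)\in\F_2$ for any symplectic basis $(e_i,f_i)$. The second concerns the tree $Y_3$, which is the Dynkin diagram $E_6$.

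\begin{theorem}[Janssen~\cite{Janssen}; Brown and Humphries~\cite{BH}; see also~\cite{Seven}]\label{thm:orbit}
Let $T$ be a tree with invertible adjacency matrix that contains $E_6$ as a subgraph. Then the group generated by the transvections along the unit vectors acts transitively on $\{x\in\F^{V(T)}\mid q_T(x)=1\}$.
\end{theorem}

\begin{lemma}\label{lem:two}
Let $T$ be a tree on $2k$ vertices with a perfect matching. Then $P_{2k}$ or $Y_k$ is derived from $T$. If $k\geq2$, then $P_{2k-2}$ is derived from $T$.
\end{lemma}

\begin{proof}
This is clear if $T$ is a path. Otherwise, $T$ has a vertex of degree at least $3$. At most one of its neighbors is a leaf, so $T$ contains $E_6$ and $k\geq3$. By Theorem~\ref{thm:orbit}, $\overline T$ contains every vector on which $q_T$ equals $1$. It follows that a tree $T'$ with a perfect matching is derived from $T$ whenever $q_{T'}$ embeds isometrically in $q_T$.

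Adding an orthogonal plane to $q_{P_{2k-2}}$ gives forms with either Arf invariant. Hence $P_{2k-2}$ is derived from $T$. It remains to check that $P_{2k}$ and $Y_k$ have different Arf invariants.

Let $x$ be a leaf with neighbor $y$. The plane that they span contributes $q(x)q(y)$. To get a basis of its orthogonal complement, discard $x$ and $y$, and replace every other neighbor $z$ of $y$ with $z+x$. This adds $q(x)$ to the value of $z$, and does not change the graph on the remaining vertices. So a path on $2j$ vertices, with value $1$ on all vertices but possibly the first, has invariant $\lceil j/2\rceil$ if the first value is $1$, and $\lfloor j/2\rfloor$ if it is $0$. In particular, $P_{2k}$ has invariant $\lceil k/2\rceil$.

In $Y_k$, the first two vertices of the long path contribute $1$. Each added leaf, together with its neighbor, then contributes $0$. What remains is a path with first value $0$. It has $2(k-2)$ vertices if $k$ is odd, and $2(k-3)$ vertices if $k$ is even. In both cases the total is $\lceil k/2\rceil-1$.
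\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The trees $P_{2k}$ and $Y_k$ have perfect matchings. So the ``only if'' part follows from Proposition~\ref{prop:lower} and Lemma~\ref{lem:basic}(a). Conversely, consider the graphs excluding $H(P_{2k},\ell)$ and $H(Y_k,\ell)$. They have bounded rank-width by Lemma~\ref{lem:circle} and Theorem~\ref{thm:GKMW}. They are not $(k,\ell)$-rich by Lemma~\ref{lem:two}. Now apply Theorem~\ref{thm:tech}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grid}]
The graphs excluding $H(P_{2k},\ell)$ have bounded rank-width, as above. By the second part of Lemma~\ref{lem:two}, they are not $(k+1,\ell)$-rich. Apply Theorem~\ref{thm:tech} with $k+1$ in place of $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
By Proposition~\ref{prop:lower}, the graphs $H(P_{2k},\ell)$ have unbounded rank-width as $k$ and $\ell$ vary. So the height $h$ of $F$ is finite by Theorem~\ref{thm:GKMW}. A graph excluding $F$ excludes a fixed $H(P_{2h},\ell)$, and Corollary~\ref{cor:grid} applies. If $h\geq2$, then all the graphs $H(P_{2h-2},\ell)$ exclude $F$. They have unbounded $(h-1)$-rank-depth by Proposition~\ref{prop:lower}.
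\end{proof}

The index $k+1$ in Corollary~\ref{cor:grid} cannot be lowered to $k-1$. Indeed, by Proposition~\ref{prop:lower}, the ladders $H(P_{2k-2},\ell)$ have unbounded $(k-1)$-rank-depth. On the other hand, every cut between two consecutive columns has rank at most $k-1$, so (R3) shows that they have bounded $k$-rank-depth. Hence they all exclude some fixed $H(P_{2k},\ell')$.

\section{Conclusion}\label{sec:conclusion}

Corollary~\ref{cor:height} leaves a single value undecided, namely the $h$-rank-depth. For $h\leq2$ it is bounded, by Theorem~\ref{thm:main}. For larger $h$, we expect the Arf invariant to be a real obstacle, but we have not proved this.

\begin{problem}
Let $k\geq3$. Is there an integer $\ell$ such that $H(P_{2k},\ell)$ is not isomorphic to a vertex-minor of any $H(Y_k,\ell')$?
\end{problem}

Our bounds are very large, and we did not try to improve them. We also do not address the general problem on parameters built from vertex deletions and clique-sums that is posed in~\cite{Rambaud}.

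The argument of Section~\ref{sec:subset} never builds a vertex-minor, and this suggests that it applies in other settings. By contrast, the gates of Section~\ref{sec:ladder} use all three reductions at a vertex. Only two are available for pivot-minors and matroid minors, so longer lists of obstructions should be expected there.

\begin{problem}
Find the counterpart of Theorem~\ref{thm:main} for pivot-minors, and for matroids representable over a fixed finite field.
\end{problem}

\end{document}
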